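\documentclass[twoside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZG}{\mathcal{Z}}
\newcommand{\PK}{\mathbb{P}\mathcal{K}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Realizing projective kernels and Verlinde fields\\ in Rational Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
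\maketitle

\begin{abstract}
Bantay described the projective kernel of a RCFT in terms of the projective order $K$ of the Dehn twist, a group $\h$ of square roots of unity modulo $K$, and the Galois currents. He asked which groups $\h$ are possible. It is shown that for even $K$ all of them are. As a consequence, the number fields generated by the eigenvalues of the fusion matrices of a modular tensor category are completely classified. It is also shown that non-trivial Galois currents exist for a given $K$ exactly when $16$ divides $K$, and all projective kernels of even level not divisible by $32$ are listed.
\end{abstract}

\section{Introduction}

The genus one characters of a Rational Conformal Field Theory carry a representation of $\Gamma(1)=SL(2,\Z)$ whose kernel is a congruence subgroup \cite{CMP,NS,DLN}. The transformations represented by scalars form a larger subgroup, the \emph{projective kernel} $\PK$. Its level $K$ is the common denominator of the conformal weights. In \cite{GC} Bantay announced a description of $\PK$ with two ingredients. One is the group $\h$ of prime residues modulo $K$ whose Galois permutation is trivial; all its elements satisfy $l^{2}\equiv1$. The other is the group of \emph{Galois currents}, the simple currents that permute the primaries as some Galois automorphism does. This group has at most two elements, and is trivial unless $16\mid K$.

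These are necessary conditions, and \cite{GC} closes by asking which groups $\h$ occur for a given $K$. The question has a field theoretic form, because the subfield of $\Q(\zeta_{K})$ fixed by $\h$ is the \emph{Verlinde field}, generated by the eigenvalues of the fusion matrices. Dong, Lin and Ng \cite[Proposition 6.7]{DLN} proved for all modular tensor categories that the Galois group of $\Q(\zeta_{K})$ over this field is an elementary abelian $2$-group. Gannon and Schopieray \cite{GS} computed the field for the WZNW models, and Cuntz \cite{Cuntz} gave families of group doubles for which it is $\Q$. We know of no earlier converse to the general restriction.

The present paper proves the following.
\begin{enumerate}
\item For even $K$, every group of square roots of unity modulo $K$ occurs as $\h$ (Theorem \ref{main}). The corresponding statement is false for $K=3$.
\item A number field is a Verlinde field if and only if it is abelian and the smallest cyclotomic field containing it is a multiquadratic extension of it (Theorem \ref{fields}).
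\item Non-trivial Galois currents exist for every multiple $K$ of $16$. For even $K$ not divisible by $32$, every group permitted by Bantay's description is a projective kernel (Theorem \ref{currents}).
\end{enumerate}

Doubles of finite groups suffice for the first result when $8\nmid K$. When $8\mid K$ there is the additional square root of unity $1+K/2$, and the difficulty is to correlate its action with that of the square roots coming from the odd primes. We construct building blocks on which these different Galois automorphisms all act through one and the same sign, and glue the blocks by a simple current extension. All the resulting theories are unitary.

\section{The Galois action and the projective kernel}

By a \emph{theory} we mean a modular tensor category over $\mathbb{C}$ \cite{Turaev,BK}. Its simple objects are the primaries, $0$ is the vacuum, and the invertible primaries are the simple currents. We write $d_{p}$ for the quantum dimensions, which are real and non-zero, and $\theta_{p}$ for the twists. The modular representation $D$ sends $\mat{0}{-1}{1}{0}$ to the symmetric matrix $S$, with $S_{00}^{-2}=\sum_{p}d_{p}^{2}$. It sends $\mat{1}{1}{0}{1}$ to the diagonal matrix $T$ with entries $T_{p}=T_{0}\theta_{p}$. Let $N$ be the order of $T$, and let $K$, the \emph{projective order}, be the order of $\mathrm{diag}(\theta_{p})$. The characters of the fusion algebra are $\lambda_{q}(p)=S_{pq}/S_{0q}$.

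Let $\G_{n}=(\Z/n\Z)^{*}$, and let $\sigma_{l}$ be the automorphism raising roots of unity to the power $l$. A prime residue $l$ is always represented by an integer prime to all the moduli involved. We use the following known facts \cite{BG,CG,CMP,NS,DLN}.
\begin{enumerate}
\item One has $N\mid12K$, $\Gamma(N)\subseteq\ker D$ and $\Gamma(K)\subseteq\PK$. All $\lambda_{q}(p)$ lie in $\Q(\zeta_{K})$.
\item Let $G_{l}$ represent a matrix congruent to $\mathrm{diag}(l,l^{-1})$ modulo $N$. Then $(G_{l})_{pq}=\pm\delta_{\pi_{l}p,q}$ for a permutation $\pi_{l}$ of the primaries, and
\begin{equation}\label{galois}
\sigma_{l}(S)=G_{l}S\,,\qquad\sigma_{l}\circ\lambda_{q}=\lambda_{\pi_{l}q}\,,\qquad T_{\pi_{l}p}=T_{p}^{l^{2}}\,.
\end{equation}
\end{enumerate}
Thus $\pi_{l}$ depends only on $l$ modulo $K$. Since $S_{p0}=S_{0p}\neq0$, we have $\pi_{l}=1$ if and only if $G_{l}$ is a scalar.

A simple current $\alpha$ has monodromy charges $Q_{\alpha}(p)=\theta_{\alpha p}/(\theta_{\alpha}\theta_{p})$, and $\lambda_{\alpha q}(p)=Q_{\alpha}(p)^{-1}\lambda_{q}(p)$. The map $\alpha\mapsto Q_{\alpha}$ is a bijection onto the set of $\mathbb{C}^{*}$-valued functions $Q$ such that $Q(p'')=Q(p)Q(p')$ whenever $p''$ occurs in $p\otimes p'$ \cite[Theorem 6.3]{GN}.

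Let $\h\le\G_{K}$ consist of those $l$ with $\pi_{l}=1$. Let $\hh\le\G_{K}$ consist of those $l$ for which $\pi_{l}$ is fusion with a simple current; the currents that arise are the Galois currents. For a product of theories, $K$ is the least common multiple of the projective orders of the factors, and $\hh$ is the intersection of the preimages of their groups $\hh$. Put
\[
\Omega_{K}=\{l\in\G_{K}\mid l^{2}\equiv1\}\,,\qquad\hat{\Omega}_{K}=\{l\in\G_{K}\mid2(l^{2}-1)\equiv0\}\,.
\]
Odd squares are $1$ modulo $8$, so these two groups coincide unless $16\mid K$. For $\g\le\hat{\Omega}_{K}$ define
\[
\Gamma[K,\g]=\left\{\mat{a}{b}{c}{d}\in\Gamma(1)\;\middle|\;a\in\g,\ \ b\equiv c\equiv a^{2}-1\pmod K\right\}.
\]
Different pairs $(K,\g)$ give different sets. For $\g\le\Omega_{K}$ this is the group $\Gamma(K,\g)$ of \cite{GC}.

The next proposition is an explicit form of the description stated without proof in \cite{GC}. We derive it from a criterion that goes back to \cite{CMP}.

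\begin{prop}\label{structure}
One has $\hh\le\hat{\Omega}_{K}$, $\h=\hh\cap\Omega_{K}$ and $\PK=\Gamma[K,\hh]$. A non-trivial Galois current exists if and only if $\hh\not\le\Omega_{K}$, and it is then unique.
\end{prop}

\begin{proof}
Suppose that $\pi_{l}$ is fusion with $\alpha$. Then $\sigma_{l}(d_{p})=Q_{\alpha}(p)^{-1}d_{p}$, so $Q_{\alpha}(p)=\pm1$ because the $d_{p}$ are totally real. The last relation of (\ref{galois}) gives $\theta_{\alpha p}/\theta_{\alpha}=\theta_{p}^{l^{2}}$, that is
\begin{equation}\label{charge}
Q_{\alpha}(p)=\theta_{p}^{l^{2}-1}\,.
\end{equation}
Hence $l\in\hat{\Omega}_{K}$, and $\alpha=0$ exactly when $l\in\Omega_{K}$. Otherwise $Q_{\alpha}(p)=\theta_{p}^{K/2}$, which determines $\alpha$.

Now let $\gamma=\mat{a}{b}{c}{d}$, and assume first that $a$ has an inverse $a'$ modulo $N$. Factoring $\gamma$ modulo $N$ into a lower unipotent, a diagonal and an upper unipotent matrix gives $D(\gamma)=ST^{-ca'}S^{-1}G_{a}T^{ba'}$. So $D(\gamma)=\xi1$ is equivalent to $S=\xi T^{-ba'}\sigma_{a'}(S)T^{ca'}$, and hence to
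\[
\sigma_{a}(S)=\sigma_{a}(\xi)\,T^{-b}ST^{c}\,.
\]
Therefore $\gamma\in\PK$ if and only if
\begin{equation}\label{criterion}
\sigma_{a}(S_{pq}/S_{00})=\theta_{p}^{-b}\theta_{q}^{c}\,S_{pq}/S_{00}\qquad\text{for all }p,q\,.
\end{equation}
If $\gamma\in\Gamma[K,\hh]$, this follows from (\ref{charge}) and $S_{pq}/S_{00}=\lambda_{q}(p)d_{q}$.

Conversely, assume (\ref{criterion}). The cases $q=0$ and $p=0$ show that $Q(p)=\theta_{p}^{-b}=\theta_{p}^{c}$ equals $\sigma_{a}(d_{p})/d_{p}$, so it is a sign. It follows that $\sigma_{a}(\lambda_{q}(p))=Q(p)\lambda_{q}(p)$. All $\sigma_{a}\circ\lambda_{q}$ are characters and $S$ is invertible, so $Q$ is multiplicative under fusion. Thus $Q=Q_{\alpha}$ for some $\alpha$, and $\pi_{a}$ is fusion with $\alpha$. Now (\ref{charge}) gives $b\equiv c\equiv a^{2}-1$ modulo $K$.

It remains to remove the assumption on $a$. Any $\gamma\in\PK$ can be conjugated by a power of $\mat{1}{1}{0}{1}$ so that $a$ becomes prime to $N$, and this does not change $c$. So either $K\mid c$, or $16\mid K$ and $c\equiv K/2$. In both cases every prime factor of $K$ divides $c$, so the original $a$ is prime to $K$. Finally, any matrix with $a$ prime to $K$ can be multiplied by an element of $\Gamma(K)$ so as to make $a$ prime to $N$.
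\end{proof}

Listing the projective kernels therefore amounts to listing the pairs $(K,\hh)$. From now on all theories are unitary, unless stated otherwise.

\section{Simple current extensions}

The modular representation of a simple current extension is governed by the one-point blocks of the currents on the torus. This idea is due to Fuchs, Schellekens and Schweigert \cite{FSS} and was developed in \cite{SCE}. We prove the version that we need.

For an object $Z$, the space of one-point blocks is $V^{Z}=\bigoplus_{p}\Hom(Z\otimes p,p)$. Any morphism $\phi:Z\otimes X\rightarrow X$ has a class $[\phi]\in V^{Z}$, obtained by splitting $X$ into primaries and summing the diagonal components of $\phi$. The Wilson lines of an object $Y$ along the meridian and the longitude are operators $A_{Y}$ and $B_{Y}$ on $V^{Z}$. The first multiplies the summand $p$ by $\lambda_{p}(Y)$, and the second is $B_{Y}[\phi]=[\phi\otimes\mathrm{id}_{Y}]$.

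We recall from \cite{Turaev,BK} that the mapping class group of the one-holed torus, which is the braid group on three strands, acts on $V^{Z}$. It is generated by the Dehn twists $T$ and $T'$ along the two cycles, where we normalize $T$ to multiply the summand $p$ by $T_{p}$. A mapping class exchanging the cycles conjugates $T$ to $T'$ and each $A_{Y}$ to $B_{Y}$. The space $V^{0}$ is the complexified fusion algebra, and on it one recovers $D$, with $T'=STS^{-1}$. For a product of theories all these structures are tensor products. Whenever the action on $V^{Z}$ factors through some $SL(2,\Z/n\Z)$, we again write $G_{l}$ for the action of $\mathrm{diag}(l,l^{-1})$.

The modular relation $ST^{-1}S=TS^{-1}T$ shows that the element
\begin{equation}\label{tau}
\tau=T_{0}^{-2}S_{00}\sum_{p}d_{p}\theta_{p}^{-1}\,p
\end{equation}
of the fusion algebra satisfies $\lambda_{q}(\tau)=T_{q}$. Hence $T=A_{\tau}$ and $T'=B_{\tau}$ on every $V^{Z}$.

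Let $\J$ be an elementary abelian $2$-group of simple currents of a theory $\C$, with $Q_{I}(J)=1$ for all $I,J\in\J$. The operators $A_{I}$ and $B_{I}$, $I\in\J$, are then commuting involutions on each $V^{J}$. Let $\E\le\J$ be a subgroup on which $\theta=1$. Call a vector \emph{$\E$-invariant} if it is fixed by $A_{I}$ and $B_{I}$ for all $I\in\E$.

The object $E=\bigoplus_{J\in\E}J$ is a commutative algebra, and $F(Y)=E\otimes Y$ is a tensor functor from $\C$ to $E$-modules. A module is local if its constituents have trivial charge under $\E$. The local modules form a theory $\C'$, the \emph{extension} of $\C$ by $\E$ \cite{KO}. The twist of a simple local module is that of its constituents, and its dimension in $\C'$ is its dimension in $\C$ divided by $|\E|$. Moreover $S'_{00}=|\E|S_{00}$, and we may use the same $T_{0}$ for both theories. In particular the projective order of $\C'$ divides that of $\C$.

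\begin{lem}\label{ext}
There is an injective linear map
\[
\mathrm{ch}:V^{0}(\C')\longrightarrow\bigoplus_{J\in\E}V^{J}(\C)
\]
that commutes with $T$ and $T'$, and carries $A_{F(I)},B_{F(I)}$ to $A_{I},B_{I}$ for $I\in\J$. Its image consists of $\E$-invariant vectors, and projects onto the space of all $\E$-invariant vectors of $V^{0}(\C)$.
\end{lem}

\begin{proof}
For any $E$-module $M$ let $\mathrm{ch}(M)\in V^{E}=\bigoplus_{J}V^{J}$ be the class of the action $E\otimes M\rightarrow M$. Composition makes $\Hom(E\otimes p,p)$ dual to the semisimple algebra $\Hom(p,E\otimes p)\cong\mathrm{End}_{E}F(p)$. Under this duality the component of $\mathrm{ch}(M)$ at $p$ is the character of the module $\Hom(p,M)\cong\Hom_{E}(F(p),M)$. Distinct simple $M$ containing $p$ give distinct irreducible characters, so $\mathrm{ch}$ is injective.

The statements about $T$ and $A_{I}$ follow from the description of the twists of $\C'$. By the definition of $B_{Y}$,
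\[
B_{Y}\,\mathrm{ch}(M)=\mathrm{ch}(M\otimes Y)=\mathrm{ch}\left(M\otimes_{E}F(Y)\right).
\]
This gives the statement about $B_{I}$. It also gives the statement about $T'$, once we know that $F(\tau)$ is the element (\ref{tau}) of $\C'$.

By Frobenius reciprocity, a simple module $M$ has coefficient $T_{0}^{-2}S_{00}\Tr_{M}(\theta^{-1})$ in $F(\tau)$, the trace being taken in $\C$. The constituents of $M$ form one $\E$-orbit and have equal multiplicities, and $\theta_{Jp}=Q_{J}(p)\theta_{p}$ for $J\in\E$. So the trace vanishes unless $M$ is local. If $M$ is local, the trace is $|\E|\,d_{M}\theta_{M}^{-1}$, with $d_{M}$ the dimension in $\C'$. This is the required coefficient.

The image is $\E$-invariant because $F(I)\cong E$ for $I\in\E$. Finally, the $\E$-invariant part of $V^{0}(\C)$ is spanned by the sums $\sum_{J\in\E}Jp$ with $p$ of trivial charge, and such a sum is the projection of $\mathrm{ch}(F(p))$.
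\end{proof}

\section{Group doubles and $SU(2)$ models}

\subsection*{Group doubles}

The objects of the untwisted double $\ZG(G)$ of a finite group are the $G$-modules $X=\bigoplus_{g\in G}X_{g}$ with $kX_{g}=X_{kgk^{-1}}$. The twist acts on $X_{g}$ as $g$, and we take $T_{0}=1$. Let $z$ be a central element with $z^{2}=1$, and $\chi:G\rightarrow\{\pm1\}$ a character with $\chi(z)=1$. They define a simple current $J=(z,\chi)$ of trivial twist.

The one-point blocks have a familiar description by flat connections, cf.\ \cite{FQ}. Sending $\phi:J\otimes X\rightarrow X$ to $f(g,k)=\Tr_{X_{g}}(k\phi)$ identifies $V^{J}$, by Schur orthogonality, with the functions $f$ on the pairs satisfying $kgk^{-1}=zg$ such that
\[
f(ugu^{-1},uku^{-1})=\chi(u)f(g,k)\qquad(u\in G)\,.
\]
The operator $B_{Y}$ is convolution in the first variable with the function of $\mathrm{id}_{Y}$, and the function of $\tau$ is $\delta_{g,k}$. Hence
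\begin{equation}\label{dw}
(Tf)(g,k)=f(g,gk)\,,\qquad(T'f)(g,k)=f(gk^{-1},k)\,.
\end{equation}
It follows that $K$ is the exponent of $G$. It also follows that for $z=1$, when the pairs commute,
\begin{equation}\label{power}
(G_{l}f)(g,k)=f(g^{l},k^{l})\qquad(l\in\Omega_{K})\,.
\end{equation}
The dimensions are integers, so a Galois current has $Q_{\alpha}(p)=d_{p}/\sigma_{l}(d_{p})=1$ and is trivial. Thus $\hh=\h$, and this group consists of those $l\in\Omega_{K}$ for which every commuting pair $(g,k)$ is simultaneously conjugate to $(g^{l},k^{l})$.

\begin{lem}\label{groups}
Let $K$ be even and $\g\le\Omega_{K}$. If $8\nmid K$ or $\g=\Omega_{K}$, there is a solvable group $G$ of exponent $K$ such that $\ZG(G)$ has $\hh=\g$.
\end{lem}

\begin{proof}
Suppose $8\nmid K$, and take $G=\Z_{K}\rtimes\g$. This is the preimage of $\g$ in $\prod_{n}(\Z_{n}\rtimes\Omega_{n})$, where $n$ runs over the maximal prime powers dividing $K$. The factors with $n>2$ are dihedral, so $G$ has exponent $K$. Considering a generator of $\Z_{K}$ shows that $\hh\le\g$.

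Conversely, let $l\in\g$. A commuting pair in a dihedral group either consists of rotations, or contains a reflection and consists of elements of order at most $2$. In both cases some reflection inverts both members of the pair. Given a commuting pair in $G$, choose such a reflection in each factor with $l\not\equiv1\pmod n$, and the identity in the other factors. The resulting element lies over $l$, hence in $G$, and it conjugates the pair to its $l$-th power.

For general $K=2^{v}m$ with $m$ odd, and $\g=\Omega_{K}$, take $G=P\times(\Z_{2m}\rtimes\Omega_{2m})$. Here $P$ is the automorphism group of the rooted binary tree of depth $v$, which has exponent $2^{v}$. We must show that, for odd $l$, any action of $\Z^{2}$ on this tree is isomorphic to its composite with multiplication by $l$. We use induction on $v$. If the action preserves the two halves of the tree, apply the hypothesis to each. Otherwise the action is induced from the action on one half of a sublattice $\Lambda\cong\Z^{2}$ of index $2$. Multiplication by $l$ preserves $\Lambda$ and its non-trivial coset, and the hypothesis applies to $\Lambda$.
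\end{proof}

\subsection*{$SU(2)$ models}

Let $\kappa\ge4$ be even. The model $SU(2)_{\kappa-2}$ has primaries $e_{j}$, $0<j<\kappa$, with vacuum $e_{1}$ and
\[
S_{jj'}=\sqrt{2/\kappa}\,\sin\frac{\pi jj'}{\kappa}\,,\qquad T_{j}=\exp2\pi i\left(\frac{j^{2}}{4\kappa}-\frac{1}{8}\right).
\]
Its projective order divides $4\kappa$. The simple current $J=e_{\kappa-1}$ has twist $i^{\kappa-2}$, and on $V^{0}$ we have $A_{J}e_{j}=(-1)^{j-1}e_{j}$ and $B_{J}e_{j}=e_{\kappa-j}$.

Let $R$ be the operator with $Re_{j}=e_{\kappa-j}$ for odd $j$ and $Re_{j}=-e_{j}$ for even $j$. Equivalently, $R=1$ where $A_{J}=B_{J}=1$, and $R=-1$ on the other three joint eigenspaces. We have $\sigma_{l}(S_{jj'})=\epsilon_{l}\sqrt{2/\kappa}\,\sin(\pi ljj'/\kappa)$, where $\epsilon_{l}$ is the sign by which $\sigma_{l}$ multiplies $i\sqrt{2/\kappa}$. So (\ref{galois}) gives, on $V^{0}$,
\begin{equation}\label{su2}
G_{l}=\begin{cases}
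\pm\epsilon_{l} & \text{if }l\equiv\pm1\pmod{2\kappa}\,,\\
\pm\epsilon_{l}R & \text{if }l\equiv\pm(\kappa-1)\pmod{2\kappa}\,.
\end{cases}
\end{equation}

The only fixed point of $J$ is $e_{\kappa/2}$, so $V^{J}$ is one dimensional. Conjugate operators on it coincide, and therefore
\begin{equation}\label{fixed}
T=T'=\exp2\pi i\left(\frac{\kappa}{16}-\frac{1}{8}\right),\qquad A_{J}=B_{J}=(-1)^{\kappa/2-1}\qquad\text{on }V^{J}\,.
\end{equation}
A one dimensional representation with $T=T'=t$ and $t^{4}=1$ factors through $SL(2,\Z/4\Z)$. In it $G_{l}=1$ for $l\equiv1$, and $G_{l}=(TT')^{3}=t^{2}$ for $l\equiv3\pmod4$.

\section{Realizing the groups $\h$}

Fix a multiple $K$ of $8$, and let $n$ be the largest power of $2$ dividing it. The character group of $\Omega_{K}$ is generated by the following characters:
\begin{itemize}
\item $\psi_{n}$, with kernel $l\equiv\pm1\pmod n$;
\item $\psi_{4}$, with kernel $l\equiv1\pmod4$;
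\item $\psi_{r}$ for each odd prime $r\mid K$, with kernel $l\equiv\pm1\pmod{4r}$.
\end{itemize}

Consider a theory $\C$ whose projective order divides $K$, an elementary abelian $2$-group $\J$ of simple currents of trivial twist, and a surjective homomorphism $\eta:\J\rightarrow\F^{2}$. For $\mu,\nu\in\F^{2}$ let $W_{\mu\nu}$ be the subspace of $\bigoplus_{J\in\J}V^{J}$ on which
\[
A_{I}=(-1)^{\mu\cdot\eta(I)}\,,\qquad B_{I}=(-1)^{\nu\cdot\eta(I)}\qquad\text{for all }I\in\J\,.
\]
The sum of these sixteen \emph{sectors} is the space of $\ker\eta$-invariant vectors. We call $(\C,\J,\eta)$ a \emph{block} for a character $\psi$ of $\Omega_{K}$ if
\begin{enumerate}
\item[(a)] $W_{\mu\nu}\cap V^{0}\neq0$ for all $\mu,\nu$;
\item[(b)] each $V^{J}$, $J\in\J$, is a congruence representation of $\Gamma(1)$, and for $l\in\Omega_{K}$ the operator $G_{l}$ acts on $W_{\mu\nu}$ as the scalar $\psi(l)^{\det(\mu,\nu)}$.
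\end{enumerate}
On $V^{0}$ the sign $(-1)^{\det(\mu,\nu)}$ describes an automorphism of simple current type; Galois symmetries of this type were observed in WZNW models in \cite{FSSgal}. What matters here is that (b) holds on all the spaces $V^{J}$.

\begin{prop}\label{blocks}
Every non-trivial character of $\Omega_{K}$ has a block.
\end{prop}

\begin{proof}
\emph{Products.} Let $(\C,\J,\eta)$ and $(\C',\J',\eta')$ be blocks for $\psi$ and $\psi'$. The sectors of the triple $(\C\boxtimes\C',\J\times\J',\eta+\eta')$ are the spaces $W_{\mu\nu}\otimes W'_{\mu\nu}$, so it is a block for $\psi\psi'$. (This is the stacking operation of \cite{LKW}.) It remains to treat the generators.

\medskip
\emph{The characters $\psi_{4}$ and $\psi_{n}$.} For $\psi_{4}$ let $G=\langle x\rangle$ be cyclic of order $4$. For $\psi_{n}$ let $G=\langle x,s\rangle$ be dihedral, with $x$ a rotation of order $n$ and $s$ a reflection. Let $z$ be the involution in $\langle x\rangle$. Let $\beta$ be the character with $\beta(x)=-1$ and, in the dihedral case, $\beta(s)=1$. Take $\C=\ZG(G)$, let $\J$ be generated by $J_{1}=(1,\beta)$ and $J_{2}=(z,1)$, and let $\eta$ send these to the standard basis. On every $V^{J}$,
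\[
A_{J_{1}}f=\beta(g)f\,,\quad B_{J_{1}}f=\beta(k)f\,,\quad(A_{J_{2}}f)(g,k)=f(g,kz)\,,\quad(B_{J_{2}}f)(g,k)=f(gz,k)\,.
\]
For $g,k\in\{1,x\}$ the four pairs $(gz^{i},kz^{j})$ are mutually non-conjugate; in the dihedral case this uses $x^{-1}\notin\{x,xz\}$. This proves (a).

Put $g^{\flat}=g$ if $\beta(g)=1$ and $g^{\flat}=gz$ otherwise. This is an automorphism of $G$. By the formulas above, the operator $\omega$ that acts on $W_{\mu\nu}$ as $(-1)^{\det(\mu,\nu)}$ is
\[
(\omega f)(g,k)=f(g^{\flat},k^{\flat})\,.
\]
For (b) we must show that $G_{l}=1$ if $\psi(l)=1$, and $G_{l}=\omega$ if $\psi(l)=-1$. In the cyclic case $V^{J}=0$ for $J\neq0$, and $g^{\flat}=g^{-1}$, so this follows from (\ref{power}).

In the dihedral case put $y=x^{n/4}$. As $n\ge8$, we have $\beta(y)=\beta(s)=1$, so all our functions are invariant under conjugation by $y$ and by $s$. A pair that commutes up to $z$ and contains a reflection $w$ lies in $\langle y,w\rangle$. On this subgroup $\flat$ is either the identity or conjugation by $y$. So $\omega f=f$ at all such pairs. There are three kinds of pairs to consider.
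\begin{itemize}
\item For a pair of rotations, $(g^{l},k^{l})$ equals $(g,k)$ if $\psi_{n}(l)=1$, and $(g^{\flat},k^{\flat})$ if $\psi_{n}(l)=-1$, up to conjugation by $s$. The claim follows from (\ref{power}).
\item A commuting pair containing a reflection consists of elements of order at most $2$. At such a pair $G_{l}f=f=\omega f$.
\item The pairs with commutator $z$ support the spaces $V^{(z,1)}$ and $V^{(z,\beta)}$. In such a pair either $g^{2}=1$, or $g=y^{\pm1}$ and $k$ is a reflection. In the second case $(g,g^{2}k)$ is the conjugate of $(g,k)$ by $y$. So $T^{2}=1$ on these spaces by (\ref{dw}), and likewise $T'^{2}=1$. The braid group therefore acts through $S_{3}=SL(2,\Z/2\Z)$, and $G_{l}=1=\omega$.
\end{itemize}

\medskip
\emph{The character $\psi_{r}$.} Let $\C$ be the product of four copies of $SU(2)_{2r-2}$. Here $\kappa=2r$, so the projective order divides $8r$ and hence $K$. The simple currents form a group $\F^{4}$ with trivial twist. Let $\J$ be the subgroup of vectors of even weight, and let $\eta$ have kernel $\{0000,1111\}$.

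For a single copy, (\ref{fixed}) shows that on $V^{J}$ we have $A_{J}=B_{J}=1$ and $T^{4}=1$, so $G_{l}$ is a sign there. On $V^{0}$, by (\ref{su2}), $G_{l}$ is a sign if $\psi_{r}(l)=1$, and a sign times $R$ if $\psi_{r}(l)=-1$. For $I\in\J$, the space $V^{I}(\C)$ is a tensor product of an even number of factors $V^{J}$ and an even number of factors $V^{0}$. Hence all these signs cancel.

Record the eigenvalues of $A_{J}$ and $B_{J}$ on the four factors as $(-1)^{a_{i}}$ and $(-1)^{b_{i}}$, with $a,b\in\F^{4}$. On the corresponding eigenspace $G_{l}=\psi_{r}(l)^{t}$, where $t$ is the number of indices $i$ with $(a_{i},b_{i})\neq(0,0)$. Invariance under $\ker\eta$ means that $a$ and $b$ have even weight, and then $t\equiv a\cdot b\pmod2$. The sector $(\mu,\nu)$ is given by the classes of $a$ and $b$ modulo $1111$. On the even vectors modulo $1111$ the dot product is a non-zero alternating form, and $\F^{2}$ has only one such form. So $a\cdot b=\det(\mu,\nu)$, which proves (b).

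Finally, the vectors $e_{1}\pm e_{2r-1}$ and $e_{2}\pm e_{2r-2}$ show that all values of $(a_{i},b_{i})$ occur in $V^{0}$. This proves (a).
\end{proof}

\begin{thm}\label{main}
Let $K$ be even and let $\g$ be any subgroup of $\Omega_{K}$. There is a unitary theory of projective order $K$ with $\h=\g$ and without a non-trivial Galois current. Its projective kernel is $\Gamma[K,\g]$.
\end{thm}

\begin{proof}
By Proposition \ref{structure} we need a theory with $\hh=\g$, and by Lemma \ref{groups} we may assume $8\mid K$. For a non-trivial character $\psi$ of $\Omega_{K}$ take a block $(\C,\J,\eta)$, and let $\C_{\psi}$ be the extension of $\C$ by $\ker\eta$. Its projective order divides $K$. By Lemma \ref{ext}, its modular representation embeds into $\bigoplus W_{\mu\nu}$ and maps onto $\bigoplus(W_{\mu\nu}\cap V^{0})$.

Let $l\in\Omega_{K}$. If $\psi(l)=1$, the embedding and (b) show that $G_{l}=1$ for $\C_{\psi}$. If $\psi(l)=-1$, the surjection, (a) and (b) show that $G_{l}$ has both eigenvalues $\pm1$, so $\pi_{l}\neq1$. Since $l^{2}\equiv1$, Proposition \ref{structure} then shows that $\pi_{l}$ is not fusion with a simple current.

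Lemma \ref{groups} supplies a theory of projective order $K$ with $\hh=\Omega_{K}$. Multiply it by the theories $\C_{\psi}$ for all non-trivial $\psi$ that are trivial on $\g$. The product has projective order $K$ and $\hh=\Omega_{K}\cap\bigcap_{\psi}\ker\psi=\g$.
\end{proof}

The assumption that $K$ is even cannot be dropped. The Frobenius--Schur indicators are given by \cite{NSexp}
\[
\nu_{j}(p)=S_{00}^{2}\sum_{q,q'}N_{qq'}^{p}\,d_{q}d_{q'}\,(\theta_{q}/\theta_{q'})^{j}\,,
\]
where the $N_{qq'}^{p}$ are the fusion rules. One has $\nu_{1}(p)=\delta_{p,0}$, and $\nu_{2}(p)=\pm1$ for self-conjugate $p$. If $K=3$, then $\nu_{2}$ is the complex conjugate of $\nu_{1}$, so only the vacuum is self-conjugate. As $\pi_{-1}$ is charge conjugation, $\h=\{\pm1\}$ is impossible for $K=3$, even in a non-unitary theory.

\section{Verlinde fields and Galois currents}

The Verlinde field is generated by all the $\lambda_{q}(p)$. By (\ref{galois}) it is the subfield of $\Q(\zeta_{K})$ fixed by $\h$. The restriction to even $K$ is harmless here, because doubling an odd $K$ does not change $\Q(\zeta_{K})$.

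\begin{thm}\label{fields}
For a number field $L$ the following are equivalent.
\begin{enumerate}
\item $L$ is the Verlinde field of a modular tensor category.
\item $L$ is the Verlinde field of a unitary modular tensor category.
\item $L$ is abelian over $\Q$, and $\mathrm{Gal}(\Q(\zeta_{f})/L)$ has exponent at most $2$, where $f$ is the conductor of $L$.
\end{enumerate}
\end{thm}

\begin{proof}
That the first condition implies the third is the known direction \cite{CMP,DLN}: one has $L\subseteq\Q(\zeta_{f})\subseteq\Q(\zeta_{K})$, so the Galois group is a quotient of $\h\le\Omega_{K}$. Given the third condition, Theorem \ref{main} with $K=\mathrm{lcm}(2,f)$ and $\g=\mathrm{Gal}(\Q(\zeta_{K})/L)$ gives the second. The second implies the first.
\end{proof}

As an example, the quadratic Verlinde fields are exactly the eight fields
\[
\Q(\sqrt{d})\,,\qquad d\in\{-6,-3,-2,-1,2,3,5,6\}\,.
\]
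Indeed, the condition is that the kernel of the primitive quadratic character modulo $f$ lies in $\Omega_{f}$. If $\Omega_{f}=\G_{f}$, then $f\mid24$, which gives the seven values $d\neq5$. Otherwise $\Omega_{f}$ has index $2$ and is the kernel. Then one maximal prime power dividing $f$ is $5$ or $16$, and the others divide $24$. The character is defined modulo $5$ or $8$ respectively, so primitivity leaves only $f=5$. For instance, $\Q(\sqrt{6})$ corresponds to $\psi_{8}\psi_{3}$. It is realized by an extension, with a group of $8$ currents, of the product of four copies of $SU(2)_{4}$ and the double of the dihedral group of order $16$.

We now turn to theories with a non-trivial Galois current.

\begin{thm}\label{currents}
Let $16\mid K$, and let $\g\le\hat{\Omega}_{K}$ be a subgroup not contained in $\Omega_{K}$. If $32\mid K$, assume in addition that all elements of $\g\setminus\Omega_{K}$ are $3$ modulo $4$. Then there is a unitary theory of projective order $K$ with $\hh=\g$. Consequently:
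\begin{enumerate}
\item a theory of projective order $K$ with a non-trivial Galois current exists if and only if $16\mid K$;
\item for even $K$ not divisible by $32$, the projective kernels of level $K$ are exactly the groups $\Gamma[K,\g]$ with $\g\le\hat{\Omega}_{K}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $K=4\kappa m$, with $\kappa\ge4$ a power of $2$ and $m$ odd. The elements of $\g\setminus\Omega_{K}$ generate $\g$. They have square $1+K/2$, so they are congruent to $\kappa\pm1$ modulo $2\kappa$. Since $\g$ contains $1+K/2$, it is the full preimage of its reduction $\g_{0}\le\Omega_{K/2}$. Theorem \ref{main} gives a theory $\C_{0}$ of projective order $K/2$ with $\hh=\g_{0}$.

It now suffices to find a theory $\C_{1}$ of projective order $4\kappa$ in which $\pi_{l}$ is fusion with a simple current for every $l\in\g\setminus\Omega_{K}$. For then $\C_{0}\boxtimes\C_{1}$ has projective order $K$ and $\hh=\g$.

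For $\kappa=4$ take $\C_{1}=SU(2)_{2}$. It has projective order $16$, and the permutation underlying $R$ is fusion with $J$, so (\ref{su2}) gives the claim.

For $\kappa\ge8$ the assumption says that $l\equiv\kappa-1\pmod{2\kappa}$. Let $\C$ be the product of $SU(2)_{\kappa-2}$ and the complex conjugate of $SU(2)_{2}$. Its currents $I=(J,0)$ and $I'=(0,J)$ have twist $-1$ and trivial mutual charges. Let $\C_{1}$ be the extension of $\C$ by $\{0,II'\}$. We claim that
\begin{equation}\label{current}
G_{l}=-A_{I}B_{I}
\end{equation}
on the invariant vectors of $V^{0}\oplus V^{II'}$.

As $l\equiv-1\pmod8$, both factors have $\epsilon_{l}=-1$, and (\ref{su2}) gives $G_{l}=-R\otimes1$ on $V^{0}$. Where $A_{I}=1$ this is $-B_{I}$, as claimed. Where $A_{I}=-1$ it is $1$. There invariance forces $A_{I'}=-1$, so the second factor is the fixed point $e_{2}$, and $B_{I}=B_{I'}=1$. So (\ref{current}) holds on the invariant vectors of $V^{0}$. On the one dimensional space $V^{II'}$, (\ref{fixed}) gives $A_{I}=B_{I}=-1$ and
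\[
T=T'=\exp2\pi i\left(\frac{\kappa}{16}-\frac{1}{8}-\frac{1}{8}\right)=\pm i\,.
\]
Since $l\equiv3\pmod4$, we get $G_{l}=-1$, and (\ref{current}) holds here too.

By Lemma \ref{ext}, $G_{l}=-A_{F(I)}B_{F(I)}$ in $\C_{1}$. The operator $A_{F(I)}$ is diagonal, so $\pi_{l}$ is fusion with $F(I)$. This current has twist $-1$ and is therefore non-trivial. By Proposition \ref{structure} the projective order of $\C_{1}$ does not divide $l^{2}-1$, which is a multiple of $2\kappa$. It does divide $4\kappa$, so it equals $4\kappa$. This proves the main assertion.

For the first consequence, let $\g$ be generated by the residue that is $\kappa-1$ modulo $4\kappa$ and $1$ modulo $m$; the necessity of $16\mid K$ follows from Proposition \ref{structure}. The second consequence follows from the main assertion, Theorem \ref{main} and Proposition \ref{structure}.
\end{proof}

For example, $\hat{\Omega}_{16}=\G_{16}\cong\Z_{2}\times\Z_{4}$ has eight subgroups, so there are exactly eight projective kernels of level $16$. Three of them come with a non-trivial Galois current: that of the Ising model, where $\hh=\G_{16}$, and those with $\hh=\{1,3,9,11\}$ and $\hh=\{1,5,9,13\}$. The last two have the same $K$, the same $\h=\{1,9\}$ and isomorphic groups of Galois currents, but different projective kernels. So the data in \cite{GC} determine $\PK$ only if one also records which residues induce the Galois current.

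\section{Discussion}

For even $K$, the condition $l^{2}\equiv1$ is the only restriction on the kernel of the Galois action. For Verlinde fields, the known necessary condition is sufficient without exception.

The theories used above all come from rational vertex operator algebras. For doubles of solvable groups this is \cite[Theorem 4]{EG}. The other factors are WZNW models, the conjugate of $SU(2)_{2}$ being $Spin(13)_{1}$, and the extensions are realized by \cite{HKL,CKM}.

Two parts of the classification of projective kernels are not settled here. The first is the case of odd $K$. The example $K=3$ shows that further restrictions exist there, and simple currents of order $2$ are no longer available.

The second is the case where $32\mid K$ and the Galois current is induced by some $l\equiv1\pmod4$. Such theories do exist. Multiply $SU(2)_{4}$ by the lattice theory with primaries $x\in\Z_{16}$ and twists $\exp(2\pi ix^{2}/32)$, and extend by the freely acting current $(J,8)$. The primaries are the pairs $(e_{j},x)$ with $j+x$ odd, modulo $(e_{j},x)\sim(e_{6-j},x+8)$, and $K=96$. Since $\pi_{l}x=lx$ in the lattice theory, (\ref{su2}) shows that $\pi_{41}$ is fusion with $(J,0)$. We do not know which groups $\hh$ of this kind occur. In particular we do not know whether $\hh$ can contain $1+K/4$ when $K\ge32$ is a power of $2$.

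\end{document}
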